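# Dynamics of Unzipping Heterogeneous DNA with Denaturation Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of the unzipping fork is determined for a Poland–Scheraga model with a random sequence in which every base pair can open and close. The results are rigorous, and hold for any bounded disorder at any temperature below melting. At the critical force the fork obeys Sinai's law, and barriers grow as the square root of the molecular length. Above it, the fork passes through sublinear drift, drift with anomalous spreading, and ordinary diffusion with drift. The exponents are fixed exactly by the moments of the zero-force partition function. The velocity sets in linearly at the critical force of the annealed molecule. The familiar white-noise exponent is the first term of an expansion about the transition.

## I. Unzipping Experiments and the Kinetic Phase Diagram

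DNA pulled apart at constant force opens in bursts, separated by long pauses at reproducible positions [1]. Lubensky and Nelson [2,3] explained this behavior by treating the number $m$ of unzipped pairs as a particle in a tilted Brownian landscape, with slope $f$ and variance $\Delta_0$ per base. At temperature $T$ the motion depends on $\mu=2T|f|/\Delta_0$. One finds $m\sim\ln^2t$ at the critical force $F_c$, $m\sim t^\mu$ for $\mu<1$, anomalous spreading for $1<\mu<2$, and ordinary diffusion with drift for $\mu>2$. For a single particle in an independent random environment, such laws are classical theorems [4–7].

Marenduzzo *et al.* [8] proposed a similar mapping for a lattice model *without* bubbles. They observed that the anomalous region should then end on the annealed critical line.

A real duplex contains bubbles, and the fork is not a Markov process. It swallows bubbles whole and creates new ones when it retreats. The medium ahead of it is out of equilibrium and remembers its past. Spin systems of this kind are called reversible nearest-particle systems [9]. Edge fluctuations have been studied for homogeneous critical ones [10], and survival for disordered ones [11]. We know of no derivation of the anomalous fork dynamics that includes bubbles. We give one here, without a Gaussian or low-temperature approximation.

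**The model.** A state of the molecule $[a,b]$ is its set of closed pairs, $\sigma=\{x_0<\dots<x_j=b\}\subset\{a,\dots,b\}$. The pair $b$ is clamped, and the fork is at $m=x_0$. The Poland–Scheraga weight [12] is

$$W(\sigma)=e^{gx_0}\prod_{i<j}w_{x_i}K(x_{i+1}-x_i).\tag{1}$$

Here $Tg(F)\ge0$ is the stretching free energy gained per unzipped pair, which increases with force from $g(0)=0$. The pairing weights $w_i$ are independent, identically distributed and not constant. They lie in $[w_-,w_+]$, where $w_->0$ and $w_+$ is the top of their support.

The loop weight $K>0$ is log-convex, with $K(n)\sim{\rm const}\cdot n^{-c}$ and $c>1$. It is therefore decreasing. The usual choice, $K(1)=1$ and $K(n)=\sigma_0n^{-c}$ for $n\ge2$ with $\sigma_0\le1$, qualifies.

Suppose the nearest closed pairs to the left and right of $i$ are at distances $l$ and $l'$. The odds that $i$ is closed are

$$\rho=w_i\frac{K(l)K(l')}{K(l+l')},\qquad\text{or}\qquad \rho=w_iK(l')e^{-gl'}\ \text{ if none is on the left.}\tag{2}$$

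Each pair opens at a rate $k(w_i,\rho)$ and closes at the rate $\rho k(w_i,\rho)$, so detailed balance holds. We assume $0<k_-\le k\le k_+$, with $k$ nonincreasing and $\rho k$ nondecreasing in $\rho$. Since $\rho$ is bounded, this covers heat-bath rates, Metropolis rates, and the activated rate $k=1/w_i$.

Let $Z_{xy}$ be the sum of the product in Eq. (1) over all $x=x_0<\dots<x_j=y$. Put $Z_{xx}=1$ and $Z_n=Z_{0n}$. With an overbar for the sequence average, define

$$g_c=\lim_{n\to\infty}\frac1n\overline{\ln Z_n},\qquad \Lambda(q)=\lim_{n\to\infty}\frac1n\ln\overline{Z_n^q}.\tag{3}$$

We work below melting, which means $g_c>0$. The critical force satisfies $g(F_c)=g_c$. Let $g_+$ be the value of $g_c$ for the homopolymer with $w_i\equiv w_+$. Section II shows that for $g_c<g<g_+$ the equation

$$\Lambda(\mu)=\mu g\tag{4}$$

has a unique positive root, which increases from $0$ to $\infty$. We put $\mu=\infty$ for $g\ge g_+$. With $\hat K(g)=\sum_nK(n)e^{-gn}$, the points $g_1$ and $g_2$ where $\mu=1$ and $\mu=2$ are given by

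$$\overline w\,\hat K(g_1)=1,\qquad \Big(\frac{\overline{w^2}}{\overline w^{\,2}}-1\Big)\sum_{n\ge1}\overline{Z_n}^{\,2}e^{-2g_2n}=1.\tag{5}$$

Section II also shows that $\Delta=\lim n^{-1}{\rm Var}\ln Z_n$ exists and is positive.

Molecules start fully closed, and $\tau_{ab}$ is the time needed to open $[a,b]$ completely. Limits below refer to the joint law of sequence and thermal noise, and $B_s$ is standard Brownian motion.

**Theorem.** *Consider the molecule $[0,N]$, and let $t\to\infty$ with $N\ge t^2$.*

*(i) If $g=g_c$, then $\Delta\,m(t)/\ln^2t$ converges in law to the location $s_*$ of the minimum of $B$ before $B$ first rises by $1$ above its running minimum. Also, as $N\to\infty$, $\ln\tau_{0N}/\sqrt{\Delta N}$ converges in law to $\max_{0\le s\le s'\le1}(B_{s'}-B_s)$.*

*(ii) If $g_c<g\le g_1$, then $\ln m(t)/\ln t\to\mu$ and $m(t)/t\to0$ in probability.*

*(iii) If $g>g_1$, then $m(t)/t$ converges in probability to a constant $v$. With $C$ independent of $g$,*

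$$k_-\,[1-\overline w\hat K(g)]\le v\le C\,[1-\overline w\hat K(g)].\tag{6}$$

*(iv) If $g_1<g<g_2$, then $\ln|m(t)-vt|/\ln t\to1/\mu$ in probability.*

*(v) If $g_2<g<g_+$, then $(m(t)-vt)/\sqrt t$ converges in law to a centered Gaussian of variance $2D$, with $0<D<\infty$.*

Throughout, $P_w$ and $\langle\cdot\rangle$ refer to thermal noise at fixed sequence, while $\mathbb P$, $\mathbb E$ and $\|\cdot\|_p$ include the sequence average. Positive constants $C$ and $\delta$ may change from line to line, but do not depend on lengths, times or the particular sequence.

## II. The Heterogeneous Duplex at Zero Force

For $x<y<z$, the ratio $Z_{xy}Z_{yz}/Z_{xz}$ is the probability that $y$ is closed, given that $x$ and $z$ are. The odds (2) are then at least $w_-\max(K(l),K(l'))$, so

$$Z_{xy}Z_{yz}\le Z_{xz}\le\frac{C\,Z_{xy}Z_{yz}}{K(\min(y-x,z-y))}.\tag{7}$$

Thus $\ln Z$ is nearly a sum of independent pieces. The same will prove true of the unzipping time, so we begin with a general fact. Let ${\rm dist}_p$ be the smallest $L^p$ distance over couplings of two laws, and let $\oplus$ denote an independent sum.

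**Lemma 1.** *Let $1<p\le2$ and $X_n\in L^p$. Suppose that for every $\epsilon>0$,*

$${\rm dist}_p(X_{n+n'},X_n\oplus X_{n'})\le C_\epsilon(n+n')^\epsilon.\tag{8}$$

*Then for some $\alpha$ and every $\epsilon>0$, $\mathbb EX_n=\alpha n+O(n^\epsilon)$ and $\|X_n-\alpha n\|_p\le Cn^{1/p}$. If $p=2$, the standard deviation of $X_n$ is $\Sigma\sqrt n+O(n^\epsilon)$ for some $\Sigma\ge0$, and $(X_n-\alpha n)/\sqrt n$ tends to a centered Gaussian of variance $\Sigma^2$.*

*Proof.* Suppose $|e_{n+n'}-e_n-e_{n'}|\le C(n+n')^\gamma$ with $\gamma<1$. Then $e_n/n$ has a finite limit, by the de Bruijn–Erdős lemma [13]. Summing the errors along $n,2n,4n,\dots$ gives the rate $n^{\gamma-1}$. This proves the statement about the mean.

Now bisect $n$ repeatedly. Build $X_n$ from independent leaves upward, using the coupling in Eq. (8) with fresh randomness at each node. At depth $j$ there are at most $2^j$ errors. They are independent, and each has norm at most $C(n2^{-j})^\epsilon$.

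Independent centered variables obey $\mathbb E|\sum\xi_i|^p\le2\sum\mathbb E|\xi_i|^p$ (von Bahr–Esseen [14]). The centered errors at depth $j$ therefore contribute at most $C2^{j/p}(n2^{-j})^\epsilon$. Summing over $j$ and adding the leaves gives $Cn^{1/p}$.

For $p=2$, the standard deviations obey $|s_{n+n'}-(s_n^2+s_{n'}^2)^{1/2}|\le C(n+n')^\epsilon$. Hence $s_n^2$ is additive up to $C(n+n')^{1/2+\epsilon}$, and $s_n^2/n\to\Sigma^2$. Summing $|s_{2n}/\sqrt{2n}-s_n/\sqrt n|\le Cn^{\epsilon-1/2}$ gives the stated error.

Finally, stop the bisection at pieces of length between $L$ and $2L$. The centered errors total at most $C\sqrt n\,L^{\epsilon-1/2}$. Apply the central limit theorem to the pieces, and then let $L\to\infty$. ∎

By Eq. (7), the lemma applies to $\ln Z_n$ with $p=2$. The resulting central limit theorem is due to Giacomin and Toninelli [15].

To see that $\Delta>0$, let $p_i=\partial\ln Z_n/\partial\ln w_i$ be the probability that $i$ is closed. Changing $w_i$ alters $p_i$ by at most a factor $w_+/w_-$. Therefore

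$${\rm Var}\ln Z_n\ge\sum_i{\rm Var}\,\mathbb E[\ln Z_n|w_i]\ge\delta\sum_i\overline{p_i}^{\,2}.$$

Choose $h>0$ with $e^{-h}w_+\hat K(0)\le1$. Multiplying all $w_i$ by $e^{-h}$ makes $Z_n\le1$, so convexity gives $h\sum_ip_i\ge\ln Z_n$. Hence $\Delta\ge\delta g_c^2/h^2$.

Changing one $w_i$ changes $\ln Z_n$ by a bounded amount. The bounded-differences inequality gives, for real $q$,

$$\overline{\exp[q(\ln Z_n-\overline{\ln Z_n})]}\le e^{Cq^2n}.\tag{9}$$

Taking $q$ small and negative yields

$$\overline{\min(1,1/Z_n)}\le Ce^{-\delta n}.\tag{10}$$

Next, Eq. (7) shows that the limit $\Lambda(q)$ exists for $q>0$, and that

$$\ln\overline{Z_n^q}\le n\Lambda(q)\le\ln\overline{Z_n^q}+q\ln(Cn^c).\tag{11}$$

Set $n=\lfloor q^{-2}\rfloor$ and let $q\to0$. The central limit theorem, with Eq. (9) for uniform integrability, gives

$$\Lambda(q)=qg_c+\tfrac12\Delta q^2+o(q^2).\tag{12}$$

Since $\Lambda$ is convex, $\Lambda(q)/q$ increases strictly and continuously from $g_c$. It tends to $g_+$, because forcing every $w_i$ close to $w_+$ costs a probability $e^{-Cn}$ independent of $q$. This establishes the properties of Eq. (4).

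To obtain Eq. (5), first sum the geometric series $\sum_{n\ge0}\overline{Z_n}e^{-gn}=1/[1-\overline w\hat K(g)]$. For two replicas, each shared closed pair carries an extra factor $1+\chi=\overline{w^2}/\overline w^{\,2}$. The standard expansion in $\chi$ gives

$$\sum_{n\ge1}\overline{Z_n^2}\,e^{-2gn}=\frac{(1+\chi)U}{1-\chi U},\qquad U=\sum_{n\ge1}\overline{Z_n}^{\,2}e^{-2gn}.$$

By the renewal theorem, $U\to\infty$ as $g\downarrow g_1$. The series therefore first diverges at $\chi U=1$.

We write $Y_{xy}=Z_{xy}e^{-g(y-x)}$, so that $T\ln Y_{xy}$ is the cost of unzipping from $x$ to $y$. By Eq. (11),

$$\overline{Y_{xy}^{\,q}}\le e^{-\delta(y-x)}\qquad(0<q<\mu).\tag{13}$$

Conversely, deep traps do occur. If $g_c<g<g_+$ and $0<\beta<1/\mu$, there is $L=O(\ln n)$ such that, for large $n$,

$$\mathbb P(Y_{0L}\ge n^\beta)\ge n^{-1+\delta}.\tag{14}$$

Indeed, $\Lambda(1/\beta)>g/\beta$, so for some fixed $l$ the variable $Y=Y_{0l}$ has $\overline{Y^{1/\beta}}>1$ and $\overline{\ln Y}<0$. Thus $\overline{Y^\kappa}=1$ for some $0<\kappa<1/\beta$. Put $\lambda=\overline{Y^\kappa\ln Y}>0$. By Cramér's theorem, a product of $j$ independent copies of $Y$ exceeds $e^{\lambda j}$ with probability $e^{-\kappa\lambda j+o(j)}$. Take $j=\lceil\beta\ln n/\lambda\rceil$ and $L=jl$, and use Eq. (7).

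## III. Force-induced Unzipping of a Given Sequence

We run all molecules with the same noise, using the standard monotone coupling [9]. Each site has an opening and a closing Poisson clock, of a fixed rate $\Gamma$ larger than all flip rates. Each ring carries a uniform mark in $[0,\Gamma]$, and the move is made if the mark is below its rate. In the molecule $[a,b]$, sites left of $a$ are frozen open, and sites from $b$ onward are frozen closed.

By log-convexity, the odds (2) cannot decrease when other pairs close or when $g$ is lowered. The coupling therefore preserves inclusion of the closed sets. Freezing sites closed can only enlarge this set, and freezing sites open can only shrink it. In particular, the first time $\theta_x$ at which $m\ge x$ in $[0,N]$ satisfies $\theta_x\le\tau_{0x}$.

**An exact formula for the mean time.** Let $G(\sigma)$ be the mean time spent in $\sigma$ before $\tau_{0N}$, and put $u=G/W$. By reversibility, $u(\sigma)$ is proportional to the probability, starting from $\sigma$, of closing fully before opening fully. Hence $u$ increases with $\sigma$ and vanishes on the fully open state.

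Let $\xi^-$ be the state $\xi$ with its first closed pair opened, and let $k(\xi)$ be the rate of this move. The mean net number of such moves is

$$J(\xi)=W(\xi)k(\xi)[u(\xi)-u(\xi^-)]\ge0.$$

Let $J_{yz}$ be the sum of $J(\xi)$ over states with $m(\xi)=y$ and $m(\xi^-)=z$, and put $J_y=\sum_zJ_{yz}$. Only these moves and their reverses displace the fork. Its net number of crossings of each bond is one, so

$$\sum_{y\le x<z}J_{yz}=1\qquad(0\le x<N).\tag{15}$$

In particular, $0\le J_y\le1$.

Now open the pairs of $\sigma$ from left to right. This writes $u(\sigma)$ as the sum of $u(\xi)-u(\xi^-)$ over $\xi=\sigma\cap[y,N]$, with $y\in\sigma$ and $y<N$. For fixed $\xi$ with fork at $y$, the corresponding states $\sigma$ with fork at $x$ have total weight $Y_{xy}W(\xi)$. The mean time that the fork spends at $x$ is therefore exactly

$$G_x=\sum_{y=x}^{N-1}Y_{xy}\sum_{m(\xi)=y}\frac{J(\xi)}{k(\xi)}.\tag{16}$$

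Without bubbles $J_y=1$, and Eq. (16) reduces to the birth-and-death formula underlying Ref. [4]. In general, with $R_y=\sum_{0\le x\le y}Y_{xy}$,

$$\frac1{k_+}\sum_{y<N}R_yJ_y\le\langle\tau_{0N}\rangle\le\frac1{k_-}\sum_{y<N}R_y\equiv\Theta.\tag{17}$$

By monotonicity, the upper bound holds from every initial state. The Markov property then gives $P_w(\tau_{0N}>2j\Theta)\le2^{-j}$. With Eq. (13), it follows that

$$\|\tau_{0N}\|_p\le CN\qquad(1\le p<\mu).\tag{18}$$

**Barriers.** Fix $0\le x\le y<N$. Our molecule dominates the molecule $[x,N]$ started from equilibrium conditioned on $m=x$. At every time, the law of the latter is at most $W(\sigma)/(e^{gx}Z_{xN})$. By Eq. (7), its fork is at $y'$ with probability at most $1/Y_{xy'}$. Its mean rate of jumping beyond $y$ is at most

$$\frac{k_+}{Z_{xN}}\sum_{x\le y'\le y<z}e^{g(y'-x)}w_{y'}K(z-y')Z_{zN}\le\frac{Ce^{g(y-x)}Z_{yN}}{Z_{xN}}\le\frac C{Y_{xy}}.$$

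Here we used $K(z-y')\le K(z-y)$ and $\sum_{z>y}w_yK(z-y)Z_{zN}=Z_{yN}$. Consequently, for $x'\ge x$,

$$P_w(\theta_{y+1}\le t)\le\frac{Ct}{Y_{xy}},\qquad P_w(m(t)>x')\le\frac{Ct}{Y_{xy}}+\sum_{x'<y'\le y}\frac1{Y_{xy'}}.\tag{19}$$

**Retreats.** From time $\theta_x$ onward, our molecule is dominated by the molecule $[0,x]$ started in equilibrium at that time. Whatever the history before $\theta_x$, for every $s\ge0$,

$$P_w(m(\theta_x+s)<x-\ell)\le\sum_{0\le y<x-\ell}Y_{yx}.\tag{20}$$

For $g>g_c$, the sequence average of this probability is at most $Ce^{-\delta\ell}$. This follows from Eq. (13) and $\min(1,\sum Y)\le\sum Y^q$ with $q<\min(1,\mu)$. Thus

$$\mathbb P(\theta_{x+\ell}\le t)-Ce^{-\delta\ell}\le\mathbb P(m(t)\ge x)\le\mathbb P(\theta_x\le t).\tag{21}$$

The fork advances at rate at most $k_+$, so a retreat survives for unit time with probability at least $e^{-k_+}$. Sampling at integer $s$ gives

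$$\mathbb P\big(m(\theta_x+s)<x-\ell\text{ for some }0\le s\le t\big)\le C(1+t)e^{-\delta\ell}.\tag{22}$$

## IV. Sinai Diffusion and Sublinear Drift

Let $g=g_c$ and $V(x)=\ln Y_{0x}$. By Eq. (7),

$$\ln Y_{xy}=V(y)-V(x)+O(\ln(2+y-x)).\tag{23}$$

Together with Lemma 1, this shows that the finite-dimensional laws of $V(\lfloor sn\rfloor)/\sqrt{\Delta n}$ tend to those of $B_s$. Equation (9) gives $\overline{|V(y)-V(x)|^4}\le C(y-x)^2$, so the convergence holds for paths.

Equations (17) and (19) give $\ln\tau_{0N}=\max_{x\le y<N}\ln Y_{xy}+O(\ln N)$ with probability tending to one. This proves the second statement of (i).

For the first, take $n=\ln^2t/\Delta$. By Skorokhod's representation, we may assume that $V(\lfloor sn\rfloor)/\ln t\to B_s$ locally uniformly. Given $h>0$, there are almost surely $\epsilon>0$ and $s_1>s_*$ with three properties:

- Every rise of $B$ within $[0,s_*]$ is less than $1-\epsilon$.
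- $B_{s_1}-B_{s_*}>1+\epsilon$.
- $B_s>B_{s_*}+\epsilon$ whenever $s\le s_1$ and $|s-s_*|\ge h$.

Put $x=\lfloor s_*n\rfloor$ and $y=\lfloor s_1n\rfloor$. The first property and Eq. (17) give $\langle\theta_x\rangle\le t^{1-\epsilon+o(1)}$, so $P_w(\theta_x>t)\to0$. Equations (19) and (20) bound the remaining probability of $|m(t)-x|>hn$ by $t^{-\epsilon+o(1)}$. Hence $m(t)/n\to s_*$, which proves (i). The limit is Golosov's half-line law [7].

Now let $g_c<g\le g_1$, so that $\mu\le1$. For $q<\mu$, Eqs. (13) and (17) give

$$\mathbb P(\theta_x>t)\le Ct^{-q}\sum_{0\le y\le z<x}\overline{Y_{yz}^{\,q}}\le Cxt^{-q}.$$

On the other hand, $[0,x)$ contains at least $\delta x/\ln x$ disjoint segments of the length $L$ in Eq. (14). For any $\beta<1/\mu$, one of them has $Y\ge x^\beta$ with probability tending to one. Equation (19) then gives the matching lower bound on $\theta_x$.

Thus $\ln\theta_x/\ln x\to1/\mu$, and Eq. (21) gives $\ln m(t)/\ln t\to\mu$. This proves (ii), except for the vanishing of $m(t)/t$ at $g=g_1$, which is treated in Sec. VI.

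## V. Relaxation of the Bubbles Ahead of the Fork

To study fluctuations, we show that the duplex ahead of the fork forgets its past. Let $\ell$ be a large integer, and put

$$r=\lfloor\ell^{1/(3c+3)}\rfloor,\qquad t_*=e^{\sqrt r}.$$

Let $\eta_t$ be the molecule $[x,d]$ at *zero force*, started in equilibrium at time $-\ell$.

**Lemma 2.** *Let $x+r\le i<d$. Outside an event of probability $Ce^{-\delta r}$, the following hold for all $0\le t\le t_*$.*

*(a) $\eta_t$ has a closed pair in $[i,i+r)$.*

*(b) If $i$ is open in $\eta_t$, then it is open at time $t$ in every molecule $[a',b']$ with $b'\ge\min(i+r,d)$ that was started by time $t-\ell$.*

*Proof.* In the equilibrium of $\eta$, a bubble with closed ends $y,z$ has probability at most $w_yK(z-y)/Z_{yz}$. A fork at $z$ has probability at most $1/Z_{xz}$. By Eq. (10), any given $r$ consecutive sites are all open with probability at most $Ce^{-\delta r}$. Such an opening survives for time $1/r$ with probability at least $e^{-\Gamma}$. Sampling time with spacing $1/r$ proves (a).

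For (b) we compare with a small box, as Martinelli and Olivieri did for attractive spin systems [16]. Clamp $i-r$ and $\min(i+r,d)$, and consider the sites between them.

We bound the relaxation time of this box by canonical paths [17]. Join $\sigma$ to $\sigma'$ by updating sites from left to right. If the path is at $\xi=\sigma'_{<j}\sigma_{\ge j}$ and is about to flip $j$, then $\tilde\xi=\sigma_{<j}\sigma'_{\ge j}$ determines both its ends. Only the two loop factors across the cut differ, so

$$W(\sigma)W(\sigma')\le Cr^{2c}\,W(\xi)W(\tilde\xi).$$

Paths have at most $2r$ steps, and flip rates are at least $\delta r^{-c}$. The relaxation time is therefore at most $Cr^{3c+1}$ for every sequence. The fully closed state has equilibrium probability at least $e^{-Cr}$. A box started closed is thus within $e^{Cr-\delta r^2}$ of equilibrium, in total variation, after time $\ell$.

For each integer $0\le j\le t_*$, start such a box $\zeta$ at time $j+1-\ell$. During $[j,j+1]$ it dominates, inside the box, both $\eta$ and all the molecules in (b).

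Except with probability $Ce^{-\delta r}$, $\eta_{j+1}$ has closed pairs in both $[i-r,i)$ and $(i,i+r]$. Condition on the outermost ones. Between them, $\eta_{j+1}$ has the equilibrium law of a smaller clamped box, in which $i$ is at least as likely to be closed as in the original box. Hence

$$\mathbb P(i\in\zeta_{j+1}\setminus\eta_{j+1})=\mathbb P(i\in\zeta_{j+1})-\mathbb P(i\in\eta_{j+1})\le Ce^{-\delta r}.$$

A discrepancy at $i$ during $[j,j+1]$ survives until $j+1$ with probability at least $e^{-2\Gamma}$. Summing over $j$ proves (b). ∎

We can now cut a molecule in two.

**Lemma 3.** *Let $g>g_1$ and $a+2\ell\le b\le d-\ell$. Outside an event of probability $C(d-a)e^{-\sqrt r}$,*

$$\tau'_{ab}+\tau'_{bd}-\tau'_{b-2\ell,b}-2\ell\ \le\ \tau_{ad}\ \le\ \tau''_{ab}+\tau''_{bd}+\tau''_{b-\ell,b+\ell}.\tag{24}$$

*For each fixed sequence, every primed time has the law of the unprimed one, and the first two terms on each side are independent.*

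*Proof.* By Eq. (18), we may assume that the unzipping times below total less than $t_*$. By Eq. (22), we may exclude retreats by more than $\ell$ from the finitely many positions used. Let $\sigma_t$ be the molecule $[a,d]$.

*Upper bound.* At time $\tau_{ab}$, the fork of $\sigma$ has reached $b$, and it then stays at or beyond $b-\ell$. From then on, $\sigma$ is dominated by a freshly closed molecule $[b-\ell,b+\ell]$. When that molecule has opened, the fork of $\sigma$ has reached $b+\ell$, and it then stays at or beyond $b$. From then on, $\sigma$ is dominated by a freshly closed molecule $[b,d]$. The three durations are independent by the strong Markov property.

*Lower bound.* Put $x=b-\ell$ and $I=[x+r,x+2r)$. Assume the conclusions of Lemma 2 for all $i\in[x+r,d)$. Let $\theta$ be the time at which the fork of $\sigma$ reaches $x$. Before $\theta$, every site in $[x,d]$ has a closed pair of $\sigma$ to its left. Since $K(l)/K(l+l')\ge1$, comparison of the odds (2) gives

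$$\eta_t\subset\sigma_t\qquad(0\le t\le\theta).\tag{25}$$

Start a closed molecule $\sigma'$ on $[a,b]$ at the earlier time $-\ell$. Let $S$ be the time at which its fork reaches $x$. By Lemma 2 and Eq. (25), during $[0,\theta]$ we have $\sigma'_t\subset\sigma_t$ on $I$, and $\sigma_t$ has a closed pair in $I$.

That closed pair screens the sites to the left of $I$ from everything to the right of $I$. On those sites the inclusion $\sigma'_t\subset\sigma_t$, which holds at $t=0$, is therefore preserved by every ring until $\theta$. Thus $S\le\theta$.

After $S$, the molecule $\sigma'$ is dominated by a freshly closed molecule $[b-2\ell,b]$. We conclude that

$$\theta\ge S\ge\tau'_{ab}-\ell-\tau'_{b-2\ell,b}.\tag{26}$$

Next start a closed molecule $\tilde\sigma$ on $[b,d]$ at time $S-\ell$. Both $S$ and $\tau'_{ab}$ depend only on clocks in $[a,b)$, while $\tilde\sigma$ uses only clocks in $[b,d)$. Its duration $\tau'_{bd}$ therefore has the correct law and is independent of $\tau'_{ab}$.

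At time $\theta$, the molecule $\tilde\sigma$ has run for at least $\ell$. Lemma 2(b) and Eq. (25) give $\tilde\sigma_\theta\subset\sigma_\theta$, and this inclusion persists. Hence $\tau_{ad}\ge S-\ell+\tau'_{bd}$. Combining this with Eq. (26) proves the lower bound. ∎

It follows that $X_n=\tau_{0n}$ satisfies Eq. (8) whenever $1<p<\mu$. To see this, take $\ell=\lceil(n+n')^\epsilon\rceil$. By Eq. (18), the error terms in Eq. (24) have $L^p$ norm $O(\ell)$. The exceptional event is negligible by Hölder's inequality and Eq. (18) with a slightly larger $p$. The two main terms involve disjoint parts of the sequence, so they remain independent after the sequence average.

The two sides of Eq. (24) use different couplings. However, the quantile coupling minimizes the mean of every convex function of the difference, so it obeys both one-sided $L^p$ bounds at once. If one piece is short, say $n'<2\ell$, we use instead $\tau_{n',n+n'}\le\tau_{0,n+n'}\le\tau_{0n}+\tau''_{n-\ell,n+n'}$. The first inequality is monotonicity, and the second is the first step of the upper bound above.

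Lemma 1 now gives $\mathbb E\tau_{0n}=\alpha n+O(n^\epsilon)$. Moreover, Eq. (26) used Lemma 2 only for $i\in I$, and $\theta\le\tau_{ax}$, so its error probability does not depend on $d$. Take expectations in Eq. (26) and recall that $\theta_x\le\tau_{0x}$. Uniformly in $N\ge2x$, we obtain

$$\mathbb E|\theta_x-\tau_{0x}|\le C_\epsilon x^\epsilon.\tag{27}$$

## VI. Drift and Spreading of the Fork

**The velocity.** Let $g>g_1$. Since $\overline{R_y}\to1/[1-\overline w\hat K(g)]$, Eq. (17) gives $\alpha\le k_-^{-1}/[1-\overline w\hat K(g)]$. For the converse, we show that long jumps do not carry all the current.

Take a state whose first two closed pairs are $y$ and $z$. Summing over all ways of filling the gap multiplies its weight by $Z_{yz}/[w_yK(z-y)]$, and filling cannot decrease $u$. Hence

$$J_{yz}\le k_+G_y\,\frac{w_yK(z-y)}{Z_{yz}}.$$

Insert $G_y\le k_-^{-1}\sum_{y'\ge y}Y_{yy'}$ from Eq. (16). For $y'\le z$, use the left side of Eq. (7) and $K(z-y)\le C\min(1,Z_{y'z})$. For $y'>z$, use the right side of Eq. (7). The result is

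$$J_{yz}\le Q_{yz}\equiv C\sum_{y'=y}^ze^{-g(y'-y)}\min(1,Z_{y'z}^{-1})+Ce^{-g(z-y)}\sum_{y'>z}Y_{zy'}.\tag{28}$$

By Eqs. (10) and (13), $\overline{Q_{yz}^{1/2}}\le Ce^{-\delta(z-y)}$, uniformly in $g\ge g_1$. We can therefore fix $M$ so that the event

$$A_x=\Big\{\sum_{y\le x-M,\ z>x}Q_{yz}\le\tfrac12\Big\}$$

has probability at least $1/2$.

On $A_x$, Eq. (15) gives $\sum_{x-M<y\le x}J_y\ge1/2$. Equation (7) gives $R_{y+1}\le CR_y$. Thus

$$R_x1_{A_x}\le C\sum_{x-M<y\le x}R_yJ_y.$$

Fix the weights $w_i$ with $i\ge x$, on which $R_x$ does not depend. Both $R_x$ and $1_{A_x}$ increase with the remaining weights. Increasing functions of independent variables are positively correlated (Harris's inequality), so $\overline{R_x1_{A_x}}\ge\overline{R_x}/2$. Summing over $x$ and using Eq. (17) gives $\alpha\ge\delta/[1-\overline w\hat K(g)]$.

Put $v=1/\alpha$. Lemma 1 and Eqs. (21) and (27) prove (iii). Since $m(t)$ is nondecreasing in $g$ and $v\to0$ as $g\downarrow g_1$, we also obtain $m(t)/t\to0$ at $g_1$. This completes (ii).

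**Anomalous spreading.** Let $1<\mu<2$. Lemma 1 with $p$ close to $\mu$, together with Eqs. (21) and (27), gives $|m(t)-vt|\le t^{1/\mu+\epsilon}$ with probability tending to one.

For the lower bound, fix $1/2<\beta<1/\mu$. Cut $[0,n]$ into pieces of length between $\sqrt n$ and $2\sqrt n$, with independent unzipping times $\xi_j$. Iterating Eq. (8) gives ${\rm dist}_1(\tau_{0n},\sum\xi_j)=O(n^{1/2+\epsilon})=o(n^\beta)$.

By Eq. (18), $\mathbb P(\xi_j>n^\beta)\to0$ uniformly in $j$. By Eqs. (14) and (19), with a slightly larger $\beta$, we have $\mathbb P(\max_j\xi_j>2n^\beta)\to1$. Hence the numbers $q_j=\mathbb P(\xi_j>2n^\beta)$ satisfy $\sum_jq_j\to\infty$.

An interval of length $n^\beta$ cannot meet both $[0,n^\beta]$ and $(2n^\beta,\infty)$. For large $n$, it therefore misses $\xi_j$ with probability at least $q_j$. The Kolmogorov–Rogozin inequality [14] then bounds the probability that $\sum\xi_j$ lies in any such interval by $C(\sum_jq_j)^{-1/2}$. With Eq. (27), for each fixed $C$,

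$$\sup_z\mathbb P(|\theta_n-z|\le Cn^\beta)\to0.\tag{29}$$

Let $0<\gamma<\beta$, $x=\lfloor vt-t^\gamma\rfloor$ and $x'=\lceil vt+3t^\gamma\rceil$. Apart from a retreat of vanishing probability, $|m(t)-vt|\le t^\gamma$ implies $\theta_x\le t<\theta_{x'}$. Since $\mathbb E(\theta_{x'}-\theta_x)=O(t^\gamma)$, this in turn implies $|\theta_x-t|\le t^\beta$, up to another event of vanishing probability. By Eq. (29), $\mathbb P(|m(t)-vt|\le t^\gamma)\to0$. This proves (iv).

**Ordinary diffusion.** Let $2<\mu<\infty$. Lemma 1 applies with $p=2$. Equations (21) and (27) turn its conclusion into a Gaussian limit for $m(t)$, with $2D=\Sigma^2v^3$. It remains to exclude $\Sigma=0$, which would imply ${\rm Var}\,\tau_{0n}=O(n^\epsilon)$ for every $\epsilon>0$.

Fix $0<\beta<1/\mu$ and $\ell=\lceil n^{\beta/2}\rceil$. Choose at least $\delta n/\ell$ disjoint blocks $[b,b+6\ell]$ in the middle third of $[0,n]$. Let $E_b$ be the event that a trap as in Eq. (14) starts at $b+2\ell$. These events are independent, and each has probability at least $1/n$.

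Apply Lemma 3 at $b$ and then at $b+6\ell$. Of all the resulting terms, only $\tau_{b,b+6\ell}$ has a law affected by $E_b$. Its mean is $O(\ell)$, while its mean given $E_b$ is at least $\delta n^\beta$ by Eq. (19). The exceptional events remain negligible after conditioning. Thus $\mathbb E[\tau_{0n}|E_b]-\mathbb E\tau_{0n}\ge\delta n^\beta$. Bessel's inequality gives

$${\rm Var}\,\tau_{0n}\ge\sum_b\mathbb P(E_b)\big(\mathbb E[\tau_{0n}|E_b]-\mathbb E\tau_{0n}\big)^2\ge\delta n^{3\beta/2}.$$

Hence $\Sigma>0$, and the theorem is proved. ∎

## VII. Pauses, Melting and Concluding Remarks

Bubbles preserve the succession of regimes predicted in Refs. [2,3], but they enter the exponents and the boundaries between regimes. These quantities depend only on equilibrium properties at zero force, and not on the choice of rates $k$.

Near the transition, Eqs. (4) and (12) give

$$\mu\simeq\frac{2(g-g_c)}{\Delta}=\frac{2T|f|}{\Delta_0},\qquad f=T(g_c-g),\quad\Delta_0=T^2\Delta.$$

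This recovers Eq. (51) of Ref. [3] and identifies its disorder parameter. Farther from the transition, the longest pauses come from rare, strongly bound segments, whose statistics require the whole function $\Lambda(q)$. Equation (6) shows that the annealed boundary proposed in Ref. [8] for a bubble-free model is exact in the present kinetics, provided the annealed free energy includes the bubbles.

Bubbles matter most near melting. Approach melting by reducing all the $w_i$ by a common factor. For $c\ge3/2$ and any nonconstant disorder, $g_c$ is known to vanish at a point where $\overline w\hat K(0)$ is still strictly greater than one (see Ref. [18] and the work cited there). By Eq. (5), $g_1$ then has a positive limit while $g_c\to0$. The ratio of the force needed for a nonzero velocity to $F_c$ therefore diverges. The room-temperature estimate that anomalous dynamics ends near $\frac32F_c$ [3] cannot be continued to melting.

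Our results have limits. In the two power-law regimes we have found the exponents, but not the limit laws known for a single particle [5]. At $\mu=2$ the argument gives only the upper bound $t^{1/2+\epsilon}$ on the spreading. We have assumed independent pairing energies. As in Ref. [3], the mobility of the fork does not depend on the length of the unzipped strands. Slow relaxation of those strands [8] is a separate effect that the model does not describe.
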